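\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\title{Haxell's theorem in quasi-polynomial time\\ and the reconfiguration diameter of independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph of maximum degree $\Delta$ whose vertices are split into $n$ parts of size at least $2\Delta$ has an independent transversal. Haxell's proof of this gives an exponential-time search, and the known faster algorithms need larger parts. We give a deterministic quasi-polynomial time algorithm at the exact threshold. More generally, in an arbitrary vertex-partitioned graph it finds either an independent transversal or $k$ parts that are dominated by at most $2k-2$ vertices. We also prove that every component of the reconfiguration graph has diameter $n^{O(\log n)}$ when the parts have size at least $2\Delta$, uniformly in $\Delta$, whereas for parts of size $2\Delta-1$ the diameter can be exponential.
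\end{abstract}

\section{Introduction}

Let $G$ be a graph with a vertex partition $\cP=\{P_1,\ldots,P_n\}$, and write $P_J=\bigcup_{i\in J}P_i$ for $J\subseteq[n]$. An \emph{independent transversal} is an independent set that meets every part once. A set $D$ \emph{dominates} a set $X$ if every vertex of $X$ has a neighbour in $D$. Haxell~\cite{Hax95,Hax01} proved that if there is no independent transversal, then for some nonempty $J$ the set $P_J$ is dominated by at most $2(|J|-1)$ vertices. Hence parts of size $2\Delta$ suffice when $G$ has maximum degree $\Delta$. Parts of size $2\Delta-1$ do not~\cite{ST06}.

The same threshold governs the \emph{reconfiguration graph} of $(G,\cP)$, in which two independent transversals are adjacent if they differ in a single part. Buys, Kang, and Ozeki~\cite{BKO25} showed that it is connected when the parts have size at least $2\Delta$, unless some nonempty $P_J$ induces $|J|$ disjoint copies of $K_{\Delta,\Delta}$.

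The combinatorial proofs of both theorems are local searches with exponential bounds on their length. This leaves two questions.
\begin{enumerate}
\item How quickly can an independent transversal be found under Haxell's hypothesis?
\item How far apart can two transversals in one component of the reconfiguration graph be?
\end{enumerate}
To our knowledge, all previous subexponential answers require some room above the threshold, even for $\Delta=3$. We give quasi-polynomial answers that require none. All implied constants in this paper are absolute.

\subsection{Finding independent transversals}

Our first main result makes Haxell's domination bound algorithmic, with no loss in the bound and no assumption on the graph.

\begin{theorem}\label{thm:search}
There is a deterministic algorithm which, given a graph $G$ with a vertex partition into $n$ parts, finds in time $n^{O(\log n)}(|V(G)|+|E(G)|)$ either an independent transversal, or a nonempty $J\subseteq[n]$ and a set of at most $2(|J|-1)$ vertices of $G$ that dominates $P_J$.
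\end{theorem}

In particular, if $G$ has maximum degree $\Delta\ge1$ and all parts have size at least $2\Delta$, the algorithm returns an independent transversal. The method also gives Haxell's extension of Hall's theorem~\cite{Hax95} with its exact constant, for every uniformity.

\begin{corollary}\label{cor:hypergraph}
Let $r\ge2$, and let $H$ be a hypergraph in which every edge consists of one vertex of a set $U$ and $r-1$ vertices of a disjoint set $Q$. Suppose that, for each nonempty $J\subseteq U$, the edges meeting $J$ cannot be covered by at most $(2r-3)(|J|-1)$ vertices of $Q$. Then a matching covering $U$ can be found in time $|U|^{O(\log|U|)}$ times a fixed polynomial in the size of $H$.
\end{corollary}

Speeding up Haxell's search has been studied since Asadpour, Feige, and Saberi~\cite{AFS12} applied it to fair allocation. For that application, Pol\'a\v{c}ek and Svensson~\cite{PS16} obtained quasi-polynomial time, and Annamalai, Kalaitzis, and Svensson~\cite{AKS17} polynomial time, in both cases with a weaker guarantee. Annamalai~\cite{Ann18} found the matching of Corollary~\ref{cor:hypergraph} in polynomial time when $2r-3$ is replaced by $2r-3+\varepsilon$, with $r$ and $\varepsilon>0$ fixed.

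The closest predecessor of Theorem~\ref{thm:search} is due to Graf and Haxell~\cite{GH20}. They allow dominating sets of size up to $(2+\varepsilon)(|J|-1)$, and assume that no vertex has $r$ independent neighbours in distinct parts. Their running time is polynomial, with an exponent depending on $r$ and $\varepsilon$. This covers parts of size $2\Delta+1$ for fixed $\Delta$. For unbounded $\Delta$, polynomial time is known for parts of size $4\Delta-1$~\cite{Har16}, and for parts of size $(2+\varepsilon)\Delta$ with $\varepsilon$ fixed~\cite{GHH22}.

We use Haxell's alternating trees, together with layers and a lexicographic measure of progress in the tradition of~\cite{AKS17,Ann18,GH20}. In those works the extra room forces the tree to grow geometrically from layer to layer. At the threshold this need not happen. Our observation is that a vertex blocked by $d$ vertices of the current transversal brings $d$ new parts into the tree at the cost of $d+1$ dominating vertices, which saves $d-1$ against the budget of $2d$. We arrange for this \emph{saving} to grow geometrically, regardless of the size of the tree. For this it matters that, as in~\cite{GH20}, the dominating set may use vertices outside $P_J$; Haxell's proof gives one inside $P_J$.

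\subsection{Diameters of reconfiguration graphs}

Wdowinski~\cite{Wdo25} proved by topological methods that the reconfiguration graph is connected if there is no nonempty $J$ for which $2|J|$ or fewer vertices dominate $P_J$. He asked about its diameter and about finding paths in it. Our search applies under this hypothesis too.

\begin{theorem}\label{thm:paths}
Given a graph $G$ with a vertex partition into $n$ parts, and two independent transversals, one can find in time $n^{O(\log n)}(|V(G)|+|E(G)|)$ either a path of length $n^{O(\log n)}$ between them in the reconfiguration graph, or a nonempty $J\subseteq[n]$ and a set of at most $2|J|$ vertices of $G$ that dominates $P_J$.
\end{theorem}

This deals with parts of size $2\Delta+1$. At size $2\Delta$ the second outcome can occur, and the reconfiguration graph can be disconnected. Our second main result covers this case as well.

\begin{theorem}\label{thm:diameter}
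Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge1$, and let $\cP$ be a partition of $V(G)$ into $n$ parts of size at least $2\Delta$. Then every component of the reconfiguration graph of $(G,\cP)$ has diameter $n^{O(\log n)}$.
\end{theorem}

Hajebi and Haxell~\cite{HH26} proved a polynomial version of Theorem~\ref{thm:paths} with $(2+\varepsilon)|J|$ in place of $2|J|$, under the restrictions of~\cite{GH20}. It gives polynomial diameter for fixed $\Delta$ and parts of size $2\Delta+1$. In that range their bound is better than ours, but its exponent grows with $\Delta$ and it does not reach $2\Delta$. Cames van Batenburg, Haxell, Kang, and Wdowinski~\cite{CHKW26} proved that the diameter is at most $2n-1$ for parts of size $4\Delta$, and asked whether all components have diameter $O(n)$ for parts of size $2\Delta$. Theorem~\ref{thm:diameter} appears to be the first subexponential bound for that question. It does not settle it, and we also leave open whether Theorem~\ref{thm:search} holds with polynomial running time.

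For parts of size $2\Delta-1$, components of diameter at least $n^2/(4\Delta^2)$ were constructed in~\cite{CHKW26}. We raise this to an exponential bound. Thus, for every $\Delta\ge2$, the least part size that forces subexponential diameter is exactly $2\Delta$.

\begin{theorem}\label{thm:exponential}
Fix $\Delta\ge2$. For infinitely many $n$ there is a graph of maximum degree $\Delta$, partitioned into $n$ parts of size $2\Delta-1$, whose reconfiguration graph has a component of diameter at least $2^{n/(40\Delta)}$.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:search} describes the search and derives Theorem~\ref{thm:search}, Corollary~\ref{cor:hypergraph}, and Theorem~\ref{thm:paths}. Section~\ref{sec:diameter} is devoted to Theorem~\ref{thm:diameter}, and Section~\ref{sec:exponential} to Theorem~\ref{thm:exponential}. No outside results are used in the proofs.

\section{Quasi-polynomial search under the exact domination condition}\label{sec:search}

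Edges inside a part affect neither the independent transversals nor the reconfiguration graph, and deleting them only makes domination harder. So we assume throughout that every part is an independent set. We write $N(X)$ for the set of vertices with a neighbour in $X$; it may intersect $X$. A \emph{partial transversal} is an independent set that meets every part at most once. A \emph{move} replaces one of its vertices by another vertex of the same part, keeping it independent. Put
$$
\lambda=\lfloor 2+\log_{4/3}n\rfloor\qquad\text{and}\qquad q=q(n)=n^{3\lambda+1}=n^{O(\log n)}.
$$

\subsection{The augmentation lemma}

Let $T$ be a partial transversal, and let $R$ be the set of indices of the parts it misses. The \emph{blockers} of a vertex are its neighbours in $T$. Given vertices $x_1,\ldots,x_m$, let $Y_k$ be the set of blockers of $x_k$, and for $0\le k\le m$ put
$$
D_k=\{x_1,\ldots,x_k\}\cup Y_1\cup\dots\cup Y_k,\qquad
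I_k=R\cup\{i: P_i\text{ meets }Y_1\cup\dots\cup Y_k\}.
$$
The sequence is \emph{alternating} if
$$
Y_k\ne\varnothing\quad\text{and}\quad x_k\in P_{I_{k-1}}\setminus N(D_{k-1})\qquad\text{for every }k\in[m].
$$
We call the $x_k$ its \emph{terms} and $D_m$ its \emph{support}. The terms are distinct, pairwise nonadjacent and outside $T$, and the sets $Y_k$ are pairwise disjoint. So the support induces a disjoint union of stars centred at the terms.

\begin{lem}\label{lem:augment}
Let $T$ be a partial transversal whose set $R$ of missed indices is nonempty; the missed parts may be empty. In time $n^{O(\log n)}(|V(G)|+|E(G)|)$ one can transform $T$ by at most $q$ moves into a partial transversal $T'$, and find one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a vertex of $P_R$ with no neighbour in $T'$;
\item a set $J\supseteq R$ and an alternating sequence for $T'$ with all terms in $P_J$, whose support $D$ contains $T'\cap P_J$, dominates $P_J$, and satisfies $|D|\le2|J\setminus R|$.
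\end{enumerate}
\end{lem}

\begin{proof}
We maintain $T$ together with an alternating sequence, cut into consecutive and possibly empty blocks
$$
S_1,W_1,S_2,W_2,\ldots,S_\ell,W_\ell.
$$
Let $J_j$ be the set $I_k$ reached at the end of $S_j$. The \emph{excess} of a term is its number of blockers minus one. Let $e_j$ be the total excess of the terms in $W_1,\ldots,W_j$, with $e_0=0$. Call $W_j$ \emph{full} if $3e_j>4e_{j-1}$; an empty block is never full. We keep three invariants:
\begin{enumerate}[label=(\roman*)]
\item every term of $S_j$ has exactly one blocker;
\item every term of $W_j$ has at least two blockers and lies in $P_{J_j}$;
\item $W_1,\ldots,W_{\ell-1}$ are full, and $W_\ell$ is not.
\end{enumerate}
Initially $\ell=1$ and both blocks are empty. We write $D$ for the current support.

\medskip\noindent\emph{Stopping.}
Suppose that $D$ dominates $P_{J_\ell}$. The terms before $W_\ell$ have $p=|J_\ell\setminus R|$ blockers in total, so there are $p-e_{\ell-1}$ of these terms. A term of $W_\ell$ with $d\ge2$ blockers contributes $d+1\le3(d-1)$ vertices to $D$. Since $W_\ell$ is not full,
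$$
|D|\le(2p-e_{\ell-1})+3(e_\ell-e_{\ell-1})\le2p.
$$
We stop with outcome (b) for $J=J_\ell$.

\medskip\noindent\emph{One iteration.}
Otherwise choose any $x\in P_{J_\ell}\setminus N(D)$.
\begin{enumerate}[label=\arabic*.]
\item If $x$ has at least two blockers, append it to $W_\ell$.
\item If $x$ has exactly one blocker, empty $W_\ell$ and append $x$ to $S_\ell$.
\item Suppose that $x$ has no blocker. If $x\in P_R$, stop with outcome (a). Otherwise the vertex $y$ of $T$ in the part of $x$ blocks a unique term $x_k$. Make the move that replaces $y$ by $x$. As $x$ is adjacent to no term, $x_k$ loses one blocker and the blockers of all other terms are unchanged.
\begin{itemize}
\item If $x_k$ lies in some $S_j$, it now has no blocker. Delete $x_k$ and all later terms. Since $x_k\in P_{I_{k-1}}\setminus N(D_{k-1})$, we may repeat Step~3 with $x_k$ in the role of $x$, and we do so.
\item If $x_k$ lies in some $W_j$, delete all blocks after $W_j$. If $x_k$ now has exactly one blocker, then also empty $W_j$ and append $x_k$ to $S_j$.
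\end{itemize}
\end{enumerate}
To finish the iteration, append two empty blocks if the last block is full.

Steps 1 and 2 clearly leave an alternating sequence. So does Step~3 when it ends in $W_j$: the blocks up to $S_j$ and their blockers are untouched, the surviving terms of $W_j$ lie in $P_{J_j}$ by (ii) and still have a blocker, and the support has only shrunk. The invariants are preserved in every case. Each repetition of Step~3 shortens the sequence, so an iteration makes at most $n$ moves and takes time $O(n(|V(G)|+|E(G)|))$.

\medskip\noindent\emph{Counting iterations.}
If $\ell\ge2$, then (iii) gives $e_1\ge1$ and $(4/3)^{\ell-2}\le e_{\ell-1}<n$. Hence always $\ell\le\lambda$. Consider the vector
$$
\bigl(|S_1|,\,|W_1|,\,-e_1,\ |S_2|,\,|W_2|,\,-e_2,\ \ldots,\ |S_\ell|,\,|W_\ell|,\,-e_\ell\bigr),
$$
padded with zeros to length $3\lambda$. Step~1 increases $|W_\ell|$, and Step~2 increases $|S_\ell|$. When Step~3 ends in $W_j$, it increases either $|S_j|$ or $-e_j$. In each case all earlier coordinates are unchanged, so the vector increases lexicographically. There are at most $n-1$ blockers, so each coordinate takes at most $n$ values. Thus there are at most $n^{3\lambda}$ iterations and at most $q$ moves.
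\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Given an independent transversal $T$ of $P_1,\ldots,P_{i-1}$, apply Lemma~\ref{lem:augment} to $G[P_1\cup\dots\cup P_i]$ with $R=\{i\}$. Outcome (a) gives an independent transversal of the first $i$ parts, and outcome (b) gives the required dominating set. Do this for $i=1,\ldots,n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hypergraph}]
Let $G$ have vertex set $E(H)$, partitioned according to the vertex in $U$. Join two members of different parts if they share a vertex of $Q$. Independent transversals are the matchings covering $U$. Run the preceding algorithm, and suppose that it ends in outcome (b), with $p=|J|-1$. The support $D$ consists of at most $2p$ edges of $H$. At least $p$ of them are blockers, and each blocker shares a vertex of $Q$ with the term it blocks. So the members of $D$ together contain at most $2p(r-1)-p=(2r-3)p$ vertices of $Q$. These vertices cover all edges meeting $J$, because $D$ dominates $P_J$. This contradicts the hypothesis.
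\end{proof}

For reconfiguration we follow~\cite{BKO25,HH26} in treating the parts where two transversals differ as missed parts. Theorem~\ref{thm:paths} is immediate from the next lemma, whose proof calls the algorithm of Lemma~\ref{lem:augment} at most $n$ times.

\begin{lem}\label{lem:pair}
Any two independent transversals can be transformed, by at most $n(q+1)$ moves each, into independent transversals $A$ and $B$ with the following property. Either $A=B$, or, for $F=A\triangle B$, there are $J\subseteq[n]$ and $D\subseteq V(G)\setminus N(F)$ such that $F\subseteq P_J$, the set $D\cup F$ dominates $P_J$, and $|D\cup F|\le2|J|$.
\end{lem}

\begin{proof}
Let $A\ne B$ be the current transversals. Put $F=A\triangle B$, and let $R$ index the parts where they differ, so that $|F|=2|R|$. Apply Lemma~\ref{lem:augment} to $T=A\cap B$ in the graph $G-N(F)$. Each of its moves is a valid move for both $A$ and $B$, and we make it in both. Outcome (b) gives the required $J$ and $D$. Outcome (a) gives a vertex of $P_R$ with no neighbour in $A\cup B$. We move both transversals to this vertex, which decreases $|R|$, and repeat.
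\end{proof}

\section{Quasi-polynomial diameter when parts have size $\ge2\Delta$}\label{sec:diameter}

We now turn to Theorem~\ref{thm:diameter}, and assume its hypotheses throughout this section. We write $\dist$ for distance in the reconfiguration graph. Counting edges gives the following fact.
\begin{equation}\tag{$*$}\label{eq:count}
\parbox{0.86\textwidth}{If a set $X$ of at most $2|J|$ vertices dominates $P_J$, then every vertex of $P_J$ has exactly one neighbour in $X$, and every vertex of $X$ has exactly $\Delta$ neighbours, all in $P_J$.}
\end{equation}
So the search can only stall at a rigid structure built from an induced matching. We describe these structures, and then show how to get past them. They are close relatives of the induced matching configurations of Haxell and Szab\'o~\cite{HS06} and Wdowinski~\cite{Wdo26}; see also~\cite{BKO25}.

\subsection{Frames}

Let $M$ be an induced matching of $G$, with vertex set $V(M)$. Its \emph{quotient} is the multigraph on the indices of the parts met by $V(M)$, in which each edge of $M$ joins the parts of its two ends. There are no loops, and two parallel edges count as a cycle.

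Suppose that the quotient is a tree on $U\subseteq[n]$; we also allow $M=\varnothing$ with $|U|=1$. For $v\in P_U\setminus N(V(M))$, let $M[v]$ consist of $v$ and, from each edge of $M$, the end whose part is farther from the part of $v$. This is an independent transversal of the parts indexed by $U$.

\begin{lem}\label{lem:tree}
In this situation, let $v,v'\in P_U\setminus N(V(M))$ be nonadjacent. Then $M[v]$ can be transformed into $M[v']$ by at most $|U|$ moves inside $V(M)\cup\{v,v'\}$.
\end{lem}

\begin{proof}
The two sets differ only along the path in the tree from the part of $v'$ to the part of $v$. Move the first part on this path to $v'$. The first edge of the path now has neither end selected, so the second part can move to its end of that edge. Continue along the path.
\end{proof}

Let $A\ne B$ be independent transversals. A \emph{frame} for the pair $A,B$ is an induced matching $M$ such that
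\begin{itemize}
\item its quotient, on the index set $J$ say, is connected and has exactly one cycle;
\item $(A\cup B)\cap P_J\subseteq V(M)$;
\item $A\setminus P_J=B\setminus P_J$, and this set, denoted by $T$, has no neighbour in $V(M)$.
\end{itemize}
Since $|M|=|J|$, each of $A$ and $B$ contains exactly one end of every edge of $M$. Call an edge off the cycle a \emph{bridge}. Both transversals contain the \emph{far end} of each bridge, meaning the end farther from the cycle, and they contain opposite ends of each cycle edge. Thus, for any cycle edge $ab$ with $a\in A$,
$$
A=(M-ab)[a]\cup T\qquad\text{and}\qquad B=(M-ab)[b]\cup T.
$$
Deleting a bridge and all edges beyond it leaves a frame for the same pair. A frame is \emph{tight} if $V(M)$ dominates $P_J$, and \emph{spanning} if $J=[n]$.

\begin{lem}\label{lem:frame}
Let $M$ be a frame for $A,B$, with $J$ and $T$ as above, and let $v\in P_J$.
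\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v$ has no neighbour in $V(M)\cup T$, then $\dist(A,B)\le2n$.
\item Let $uw\in M$ with $w\in A\cup B$ and $w\ne v$, and suppose that $u$ is the only neighbour of $v$ in $V(M)\cup T$. Then either $\dist(A,B)\le2n$, or $M-uw+uv$ is a frame on $J$ for a pair $A',B'$ with $\dist(A,A')\le n$ and $\dist(B,B')\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take a cycle edge $ab$. By Lemma~\ref{lem:tree}, both $A$ and $B$ are within distance $n$ of $(M-ab)[v]\cup T$.

For (b), note that $M-uw+uv$ is an induced matching. If $uw$ is a cycle edge, say with $w\in A$, take $A'=(M-uw)[v]\cup T$ and $B'=B$, and apply Lemma~\ref{lem:tree}.

Suppose instead that $uw$ is a bridge. Then $w$ is its far end and $u\notin A\cup B$. Let $U$ index the parts beyond the bridge, and let $M_U$ consist of the edges of $M$ inside $P_U$. If $v\notin P_U$, apply (a) to the frame $M\setminus(M_U\cup\{uw\})$. If $v\in P_U$, use Lemma~\ref{lem:tree} to change $M_U[w]$ into $M_U[v]$ in both transversals.
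\end{proof}

If the symmetric difference of two independent transversals induces a perfect matching, then the quotient of this matching is $2$-regular. Exchanging the two transversals on one of its cycles, which we call \emph{switching} the cycle, again gives independent transversals. The cycle is a frame for the pair formed by a transversal before and after the switch.

\begin{lem}\label{lem:grow}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For any independent transversals $A,B$ there are independent transversals $Z_0,\ldots,Z_c$, with $c\le n$, such that $\dist(A,Z_0)$ and $\dist(Z_c,B)$ are at most $n(q+1)$ and each pair $Z_{k-1},Z_k$ has a frame.
\item If $M$ is a frame for $A,B$, then there are $A',B'$ with $\dist(A,A')\le q$ and $\dist(B,B')\le q$, such that either $\dist(A',B')\le2n$ or the pair $A',B'$ has a tight frame containing $M$.
\end{enumerate}
\end{lem}

\begin{proof}
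For (a), apply Lemma~\ref{lem:pair}. If the resulting transversals differ, then by \eqref{eq:count} each vertex of $F$ has exactly one neighbour in $D\cup F$. This neighbour is not in $D$. So $F$ induces a perfect matching, and we switch its cycles one at a time.

For (b), apply Lemma~\ref{lem:augment} to $T$ in $G-N(V(M))$, with $R=J$, making each move in both $A$ and $B$. The matching $M$ remains a frame. In outcome (a), we finish by Lemma~\ref{lem:frame}(a). In outcome (b), we get $J'\supseteq J$ and a support $D$ such that $D\cup V(M)$ has at most $2|J'|$ vertices and dominates $P_{J'}$. By \eqref{eq:count}, each term has exactly one blocker, and that blocker lies in $P_{J'}$. So the blockers are exactly the vertices of $T'\cap P_{J'}$. Add to $M$, in order, the edges between the terms and their blockers. The result is an induced matching, and each new edge attaches a new leaf to the quotient. It is a tight frame on $J'$.
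\end{proof}

\subsection{The connected case}

Call a nonempty $J\subseteq[n]$ \emph{exceptional} if $P_J$ induces $|J|$ disjoint copies of $K_{\Delta,\Delta}$. The following is a quantitative form of the theorem of Buys, Kang, and Ozeki.

\begin{prop}\label{prop:connected}
If there is no exceptional set, then the reconfiguration graph is connected and has diameter $O(n^2q)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:grow}(a), it suffices to show that a pair with a frame is at distance $O(nq)$. We proceed in rounds, always writing $A,B$ for the current pair. A round begins with Lemma~\ref{lem:grow}(b). Either we are done, or we obtain a tight frame $M$ on some set $J$. By \eqref{eq:count}, the neighbourhoods of the vertices of $V(M)$ have size $\Delta$ and partition $P_J$.

If $N(u)$ were complete to $N(w)$ for every $uw\in M$, then $J$ would be exceptional, by the degree bound. So there are an edge $uw\in M$ and nonadjacent vertices $v\in N(u)$ and $v'\in N(w)$. Choose the names so that $w\in A$. We have $v\ne w$, since $w$ is adjacent to $v'$.

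We next remove the neighbours of $v$ from $T=A\setminus P_J$. Apply Lemma~\ref{lem:augment} to $T$ in the subgraph induced by $\{v\}\cup(V(G)\setminus P_J)$, with $\{v\}$ as the only missed part. Outcome (b) is impossible, because $2p$ vertices cannot dominate $2\Delta p+1$ vertices. So after at most $q$ moves, $v$ has no neighbour in $T$. As $N(V(M))=P_J$, these moves can be made in both $A$ and $B$, and $M$ remains a frame.

Now apply Lemma~\ref{lem:frame}(b). Either we are done, or we obtain the frame $M-uw+uv$ on $J$, and the round ends. This frame does not dominate $v'$, so the tight frame of the next round has strictly more parts. There are therefore at most $n$ rounds, each using $O(q)$ moves.
\end{proof}

\subsection{Disjoint unions of $K_{\Delta,\Delta}$}

Call $(G,\cP)$ \emph{irreducible} if an edge leaves $P_J$ for every nonempty proper subset $J$ of $[n]$. In this subsection we assume that $(G,\cP)$ is irreducible and that $[n]$ is exceptional. We refer to the $n$ components of $G$ as \emph{bicliques}, each with two \emph{sides}. An independent transversal is \emph{simple} if it meets every biclique exactly once.

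An induced matching has at most one edge in each biclique, and the ends of that edge dominate the biclique. For a tight frame, \eqref{eq:count} shows that $P_J=N(V(M))$ is a union of bicliques, so the frame is spanning by irreducibility. A spanning frame has one edge in every biclique, and its two transversals are simple.

\begin{lem}\label{lem:square}
Let $\{A,B\}$ and $\{A',B'\}$ be different pairs of simple transversals that have a common frame. Suppose that in each biclique $A$ and $A'$ use either the same vertex or opposite sides. Then $\dist(A,B)\le2n$ or $\dist(A',B')\le2n$.
\end{lem}

\begin{proof}
Take a largest common frame $M$, on $J$ say. A spanning frame determines its pair, so $M$ is not spanning, and hence not tight. Pick $v\in P_J\setminus N(V(M))$. The biclique containing $v$ is disjoint from $V(M)$, so its vertices $y\in A$ and $y'\in A'$ lie outside $P_J$. If $v$ were adjacent to both, they would lie on the same side and hence be equal, and $M+vy$ would be a larger common frame. So $v$ is nonadjacent to one of them, and Lemma~\ref{lem:frame}(a) applies to the corresponding pair.
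\end{proof}

We now show that if a spanning frame joins two distant transversals, then every simple transversal is near one of them.

\begin{lem}\label{lem:twoballs}
Suppose that $A,B$ have a spanning frame and $\dist(A,B)>2n^2+2n$, where the distance may be infinite. Then every simple transversal $Z$ is within distance $5n^2$ of $A$ or of $B$.
\end{lem}

\begin{proof}
We first modify the frame $M$ and its pair. Suppose that some $z\in Z\setminus V(M)$ lies on the same side of its biclique as a vertex $w$ of one of the two current transversals. Then we use Lemma~\ref{lem:frame}(b) to replace $w$ by $z$ in the frame. This increases $|Z\cap V(M)|$, so it happens at most $n$ times. Each transversal travels a total distance of at most $n^2$. Hence the pair stays at distance more than $2n$, and the first alternative of Lemma~\ref{lem:frame}(b) never occurs. Let $A_0,B_0$ be the final pair, and let $C$ be the cycle of the final frame.

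Both ends of each edge of $C$ lie in $A_0\cup B_0$. Since no further replacement is possible, $Z$ contains an end of each edge of $C$. So on the parts of $C$ it agrees with $A_0$ or with $B_0$, say with $A_0$. For the same reason, in every biclique $Z$ and $A_0$ use either the same vertex or opposite sides. Therefore $Z\triangle A_0$ induces a perfect matching, whose cycles $C_1,\ldots,C_c$ avoid the parts and bicliques of $C$. Here $c\le n$.

Let $A_k$ and $B_k$ arise from $A_0$ and $B_0$ by switching $C_1,\ldots,C_k$. These are simple transversals, and $A_c=Z$. For each $k\in[c]$ we use Lemma~\ref{lem:square} twice.
\begin{itemize}
\item The pairs $A_0,B_0$ and $A_k,B_k$ have the common frame $C$. As $\dist(A_0,B_0)>2n$, we get $\dist(A_k,B_k)\le2n$.
\item The pairs $A_{k-1},A_k$ and $B_{k-1},B_k$ have the common frame $C_k$. So $\dist(A_{k-1},A_k)\le2n$ or $\dist(B_{k-1},B_k)\le2n$.
\end{itemize}
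Thus each of $A_k,B_k$ is within distance $4n$ of the set $\{A_{k-1},B_{k-1}\}$. It follows that $Z$ is within distance $4n^2$ of $\{A_0,B_0\}$, and so within distance $5n^2$ of $\{A,B\}$.
\end{proof}

\begin{prop}\label{prop:exceptional}
If $(G,\cP)$ is irreducible and $[n]$ is exceptional, then every component of the reconfiguration graph has diameter $O(nq)$.
\end{prop}

\begin{proof}
If every pair with a spanning frame is at distance at most $2n^2+2n$, then the two parts of Lemma~\ref{lem:grow} show that any two independent transversals are at distance $O(nq+n^3)=O(nq)$.

Otherwise fix $A,B$ as in Lemma~\ref{lem:twoballs}, and let $Z$ be any independent transversal. Apply Lemma~\ref{lem:grow}(a) to $Z$ and $A$, and then Lemma~\ref{lem:grow}(b) to each consecutive pair in the resulting sequence. If no tight frame arises, then $\dist(Z,A)=O(nq)$. If one does, the first such frame gives a simple transversal at distance $O(nq)$ from $Z$. By Lemma~\ref{lem:twoballs}, the reconfiguration graph is therefore covered by the balls of some radius $\rho=O(nq)$ around $A$ and $B$. A shortest path has at most $2\rho+1$ vertices in each ball, so its length is at most $4\rho+1$.
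\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Split $(G,\cP)$ into at most $n$ irreducible pieces with no edges between them. The reconfiguration graph is the Cartesian product of those of the pieces, so distances add. No edge leaves $P_J$ when $J$ is exceptional. Hence a piece either contains no exceptional set or is itself exceptional, and Proposition~\ref{prop:connected} or~\ref{prop:exceptional} applies to it. Every component thus has diameter $O(n^3q)=n^{O(\log n)}$.
\end{proof}

\section{Exponential diameter components when parts have size $2\Delta-1$}\label{sec:exponential}

The construction for Theorem~\ref{thm:exponential} has two ingredients. The first is a counter of maximum degree two, in the spirit of the recursive constructions in~\cite{BC09,GKMP09}. The second enlarges the parts with vertices that can never be selected, an idea that we take from~\cite{CHKW26}.

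\begin{proof}[Proof of Theorem~\ref{thm:exponential}]
\emph{The counter.} Fix $s\ge1$. For $i\in[s]$ and $j\in[7]$, take a \emph{switch} part $\{0_{i,j},1_{i,j}\}$, and for $j\le6$ add the edge $0_{i,j}1_{i,j+1}$. On level $i$, an independent transversal then selects $1_{i,j}$ exactly when $j\le h_i$, for some \emph{height} $h_i\in\{0,\ldots,7\}$.

For $i<s$ and $h\in\{1,3,5\}$, add a \emph{guard} part with three vertices of degree one. Their neighbours are $1_{i,h}$, $0_{i,h+1}$, and a third vertex, which is $0_{i+1,7}$ if $h\in\{1,5\}$ and $1_{i+1,1}$ if $h=3$. The vertices $0_{i,7}$ and $1_{i,1}$ have no neighbour in a switch and at most two in guards. Every other switch vertex has one neighbour in a switch and at most one in a guard. So the maximum degree is at most two, and there are fewer than $10s$ parts.

A vector of heights comes from an independent transversal precisely when every guard has an unblocked vertex, that is, when for all $i<s$
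$$
h_i\in\{1,5\}\implies h_{i+1}=7,\qquad h_i=3\implies h_{i+1}=0.
$$
Call such a vector \emph{legal}. A move changes at most one height, and changes it by one. Conversely, consider two legal vectors that differ in one switch. A guard has at most one vertex with a neighbour in that switch, and this vertex is blocked under one of the two vectors. So every guard has a vertex that is unblocked under both. After moving the guards to such vertices, we can change the switch. Hence every walk by unit steps through legal vectors can be realized by moves.

A \emph{crossing} of level $i$ is a sequence of moves taking $h_i$ from one of the extremes $0,7$ to the other. Suppose that $h_i,\ldots,h_s$ are all extreme, and that $i=1$ or $h_{i-1}$ is even. We claim that level $i$ can be crossed without changing earlier heights, leaving all later heights extreme. This follows by downward induction on $i$, the case $i=s$ being clear. Move $h_i$ step by step. Just before it enters $1$, $3$, or $5$ it is even, so by induction level $i+1$ can first be brought to the required extreme. In particular, level $1$ can be crossed from the all-zero vector.

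On the other hand, any crossing of level $i<s$ visits the heights $1,3,5$ in this order or its reverse. At those moments $h_{i+1}$ equals $7,0,7$. So it contains two non-overlapping crossings of level $i+1$, and a crossing of level $1$ needs at least $7\cdot2^{s-1}\ge2^s$ moves. The counter therefore has a component of diameter at least $2^s$.

\medskip\noindent\emph{Enlarging the parts.} Add at most $2\Delta-3$ dummy vertices to each part, to bring its size to $2\Delta-1$. For each dummy vertex $d$, add two new parts $X_1\cup Z_1$ and $X_2\cup Z_2$, with $|X_1|=|X_2|=\Delta$ and $|Z_1|=|Z_2|=\Delta-1$. Make $X_1$ complete to $Z_2\cup\{d\}$, and $X_2$ complete to $Z_1$. The maximum degree is now $\Delta$, all parts have size $2\Delta-1$, and their number is
$$
n\le10s\bigl(1+2(2\Delta-3)\bigr)\le40\Delta s.
$$
Consider the independent transversals that select from $X_1$ and $X_2$ for every dummy vertex. They block all dummy vertices and all the sets $Z_1,Z_2$, so no move leaves this family. Within the family, the moves in the original parts are exactly those of the counter. Hence some component has diameter at least $2^s\ge2^{n/(40\Delta)}$. Letting $s$ grow gives infinitely many $n$.
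\end{proof}

\end{document}
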